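# Exact solution of an Anderson transition with weak topology in a two-dimensional chiral symmetry class

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this Letter, we solve exactly a two-dimensional random-hopping model with weak topology: the honeycomb lattice in the chiral orthogonal class, with Gamma-distributed hopping on one family of bonds. We obtain the Lyapunov spectrum, phase diagram, weak indices and conductivity tensor at every disorder strength, without replicas or expansions. The quasi-localized phase, proposed to border the metal in every chiral model with weak topology, is absent. Its signature, a finite conductivity along the topological direction only, appears solely in the limit of a direct metal-insulator transition. The two localization lengths diverge there with exponents $1$ and $1/2$. For all chiral classes, we also prove that exponential decoupling of the edges of a strip forces a quantized weak index.

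*Introduction.*—In the chiral symmetry classes the conductivity has no perturbative localization correction [1], and two-dimensional (2D) localization is attributed to vortices of the sigma-model field [2]. Following numerical work in three dimensions [3], Zhao, Xiao, Zhang and Shindou argued that a weak topological term always inserts a quasi-localized phase next to the metal [4]. This phase conducts along the topological direction $y$ only, so that $\sigma_x=0<\sigma_y$. In the 2D unitary class they estimated the exponent at its onset as $1.22$ by renormalization group (RG) and $1.36$ numerically. Kuang *et al.* later found that the quasi-localized fixed point becomes unstable when the weak term is itself renormalized [5]. They suggested that the 2D phase may be an artifact of isotropic finite-size scaling. Their RG is perturbative, however, and their simulations still give two separate thresholds. The question has remained open.

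Chiral hopping models are related to directed lines and dimers in random media [6]. The clean dimer problem is solved [7]. With disorder, a finite density of continuum lines has been treated by the replica Bethe ansatz [8], whose dilute law was recently tested numerically [9]. Replicas also give results for two lines on a cylinder [10]. Gamma weights make a single lattice line solvable [11], as well as the dimer model on the Aztec diamond [12]. Variational and stationary descriptions of several lines appear in Ref. [13]. To our knowledge, no explicit free energy at arbitrary density and tilt was available for a lattice model with independent disorder.

In this Letter, we derive such a free energy and use it to determine the Anderson transition. The solution is a counterexample to the universality proposed in Ref. [4], and it establishes in one model the direct transition suggested in Ref. [5]. Proofs are given in the Supplemental Material (SM).

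*Model.*—Consider $H=\begin{pmatrix}0&h\\h^\dagger&0\end{pmatrix}$ at zero energy, with

$$
(h\varphi)(\mathbf r)=a_{\mathbf r}\varphi(\mathbf r)+t_1\varphi(\mathbf r+\mathbf e_1)+t_2\varphi(\mathbf r+\mathbf e_2).\tag{1}
$$

Here $\mathbf r=r_1\mathbf e_1+r_2\mathbf e_2$ labels unit cells, $\mathbf e_{1,2}=(\pm1,1)$, and $t_1,t_2>0$. The $a_{\mathbf r}>0$ are independent, with density $a^{\theta-1}e^{-a}/\Gamma(\theta)$. Their relative variance $1/\theta$ is the disorder strength, and $\langle\ln a\rangle=\psi(\theta)$, where $\psi$ is the digamma function. The model belongs to class BDI.

We roll the lattice into a helical cylinder whose cells are labeled by $m=Lr_2-r_1$. Zero modes obey

$$
t_1\varphi_{m-1}+a_m\varphi_m\pm t_2\varphi_{m+L}=0,\tag{2}
$$

where the lower sign corresponds to a flux $\pi$ through the cylinder. Let $\gamma_1\ge\dots\ge\gamma_{L+1}$ be the Lyapunov exponents (LEs) per turn of $L$ cells. We define $\langle\ln|\det h|\rangle$ per cell by the Thouless formula [14], with the upper sign:

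$$
\Phi=\lim_{L\to\infty}\Big[\ln t_2+\frac1L\sum_j\max(\gamma_j,0)\Big].\tag{3}
$$

An imaginary vector potential $(g_x,g_y)$ acting on $h$ shifts $s_{1,2}\equiv\ln t_{1,2}$ by $g_y\pm g_x$. The weak indices and conductivities are

$$
\nu_i=\frac{\partial\Phi}{\partial s_i},\qquad \sigma_{ij}=\frac{\partial^2\Phi}{\partial s_i\partial s_j}.\tag{4}
$$

Up to normalization, these are the renormalized sigma-model couplings defined in the supplement of Ref. [4]. The tensor $\sigma$ has rank two in a metal, rank one in a quasi-localized phase, and rank zero in an insulator.

*Lyapunov exponents.*—Let

$$
f_\theta(z)=\int_{1-i\infty}^{1+i\infty}\frac{d\zeta}{2\pi i}\,\Gamma(\zeta)^L\,\Gamma(\zeta+\theta)\,e^{-\zeta z}.\tag{5}
$$

This Meijer function continues to an entire function of $z$. Denote by $\mathcal W_k(\theta,z)$ the Wronskian of the $k$ functions $f_\theta(z+i\pi b)$, with $b=1-k,3-k,\dots,k-1$.

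**Theorem 1.** *Let $1\le k\le L$, and take the sign $(-1)^k$ in Eq. (2). Then*

$$
\gamma_1+\dots+\gamma_k=\partial_\theta\ln|\mathcal W_k(\theta,z)|-k\ln t_2,\qquad z=L\ln t_1+\ln t_2.\tag{6}
$$

For $L=1$ this is the known result for a chain [15]. For general $L$, we find the stationary distribution of the $k$-dimensional space spanned by $k$ solutions of Eq. (2). It is a Gibbs measure on the positive Grassmannian, whose energy is the superpotential of Marsh and Rietsch [16]. Its normalization is proportional to $\mathcal W_k$ (SM, Sec. I).

*Phase diagram.*—For real $w$ and $V>0$, let $r(w,V)\in(0,1)$ be the unique root of

$$
\pi V\cot\pi r-r=w.\tag{7}
$$

With $r_m=r(w+m,V)$, define

$$
\begin{aligned}
R(w,V)&=\sum_{m=0}^\infty\frac{\sin^2\pi r_m}{\pi^2V+\sin^2\pi r_m},\\
X(w,V)&=\lim_{M\to\infty}\Big[\ln M-\sum_{m=0}^{M-1}\frac{\pi\sin\pi r_m\cos\pi r_m}{\pi^2V+\sin^2\pi r_m}\Big].
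\end{aligned}\tag{8}
$$

Finally, define $\ell_i>0$ by $\psi(\ell_i)=\ln t_i$.

**Theorem 2.** *The limit (3) exists for all $\theta,t_1,t_2>0$.*

*(a) Insulators. If one of $\theta,\ell_1,\ell_2$ is at least the sum of the other two, then $\Phi=\max\{\psi(\theta),\ln t_1,\ln t_2\}$. Inside these three regions $\sigma=0$, and $(\nu_1,\nu_2)$ is $(0,0)$, $(1,0)$ or $(0,1)$.*

*(b) Metal. If $\theta,\ell_1,\ell_2$ obey the strict triangle inequalities, the equations*

$$
u_1+u_2=\theta,\qquad \ln t_1=X(u_2,V),\qquad \ln t_2=X(u_1,V)\tag{9}
$$

*have a unique real solution with $V>0$. In this region $\Phi$ is real analytic, $\sigma$ is positive definite, and*

$$
\nu_i=R(u_i,V),\qquad \det\sigma=\frac{V}{1+\pi^2V}.\tag{10}
$$

*(c) Spectrum. The limiting distribution of the LEs is a single band with positive density in its interior. Its edges are $\psi(|\theta-\ell_1|)-\ln t_2$ and $\psi(\theta+\ell_1)-\ln t_2$, where $\psi(0)=-\infty$.*

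Cases (a) and (b) exhaust the parameter space. **There is no quasi-localized phase at any disorder strength or anisotropy, along any direction.**

The proof takes the large-$L$ limit of a Jacobi identity for the Wronskians (SM, Secs. II and III). Two limits provide checks. For $\theta\to\infty$ with $t_i,V\propto\theta$, we recover the clean triangle condition and the value $\det\sigma=1/\pi^2$ of Ref. [7]. For $t_1=t_2=t$, the threshold is $\ln t=\psi(\theta/2)$. This is where the directed-path series for $h^{-1}$ stops decaying, according to the known single-line free energy [11].

*Critical behavior.*—On the line $t_1=t_2=t$, a statistical mirror symmetry sets $\nu_x=\nu_1-\nu_2=0$, while $\nu_y=\nu_1+\nu_2$ can be nonzero. This is the situation considered in Ref. [4]. Put $\delta=\ln t-\psi(\theta/2)$ and $\sigma_\mu=\partial^2\Phi/\partial g_\mu^2$. At fixed $t/\langle a\rangle<1/2$, $\delta$ crosses zero linearly as the disorder strength varies.

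For $\delta>0$ the system is metallic. As $\delta\to0^+$,

$$
\nu_y\simeq\frac{2\psi'}{|\psi''|}\,\delta,\qquad
\sigma_y\to\frac{2\psi'}{|\psi''|},\qquad
\sigma_x\simeq\frac{2\delta}{\psi'},\tag{11}
$$

with $\psi'$ and $\psi''$ evaluated at $\theta/2$. The combination $\sigma_x=0<\sigma_y$ is thus approached only at the transition. The linear onset of $\nu_y$ replaces the square root of the clean system, and proves for this model the dilute law predicted with replicas [8].

For $\delta<0$ we use the Hatano–Nelson criterion [6]: $1/\xi_\mu$ is the smallest $|g_\mu|$ at which $\Phi$ leaves its plateau. Then

$$
\xi_y=\frac1{|\delta|},\qquad \xi_x\simeq\frac1{\psi'}\sqrt{\frac{|\psi''|}{2|\delta|}}.\tag{12}
$$

Both lengths diverge at the same point, with exponents $1$ and $1/2$. Identifying them with inverse LE gaps on cylinders along $x$ and $y$ uses the customary assumption that the bulk limit does not depend on the sample shape. None of the theorems uses this assumption.

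Equation (11) suggests why simulations find two thresholds. The density of LEs along $x$ is proportional to $\sigma_x$, so $L_y/\xi_x$ should saturate in the metal at a value of order $1/\delta$. Close to the transition it should therefore grow over a long range of sizes, which resembles localization. We offer this as an interpretation and have not reanalyzed the data of Refs. [4,5].

*Other chiral classes.*—A weaker statement holds without solvability. Take a 2D model in any chiral class, with statistically translation-invariant disorder and hopping between neighboring columns. Assume that an open strip of $M$ columns has an invertible transfer matrix along $y$ of size at most $dM$, with $d$ fixed. The unitary-class model of Ref. [4] is an example.

Let $F_M(g_y)$ be $\langle\ln|\det h|\rangle$ per unit length of the strip, as given by the Thouless formula. Eliminating the interior of a strip of $M+1$ columns leaves a block matrix $\begin{pmatrix}A&B\\C&D\end{pmatrix}$ on its two edges. By the Schur formula, $F_{M+1}-2F_M+F_{M-1}$ equals $\langle\ln|\det(1-A^{-1}BD^{-1}C)|\rangle$ per unit length. It measures a round trip between the edges.

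**Theorem 3.** *Let $\epsilon_M=\sup_{g_y\in J}|F_{M+1}-2F_M+F_{M-1}|$ on an interval $J$. If $\sum_{M'>M}\epsilon_{M'}=o(1/M)$, then $\nu_y=\partial_{g_y}\lim_M F_M/M$ is an integer almost everywhere on $J$.*

A weak index that varies continuously and nontrivially with $g_y$ is therefore incompatible with exponentially decoupled edges. This obstructs the picture of the quasi-localized phase as effectively independent wires [3]. It does not by itself imply $\sigma_x>0$.

*Summary.*—We have solved a 2D Anderson transition with weak topology at arbitrary disorder strength. The metal meets the insulator directly, the scaling is anisotropic, and the conductivity along the topological direction jumps at the transition. The solution is specific to class BDI with Gamma disorder, and it concerns the response (4) rather than a Landauer conductance. Whether the exponents in Eqs. (11) and (12) extend to classes AIII and CII remains open.

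---

# Supplemental Material

Throughout, $n=L+1$, $1\le k\le L$, $t=e^{z/n}$ and $s=\ln t$.

## I. Lyapunov exponents at finite circumference

### A. The positive Grassmannian

The substitution $\varphi_m=(t_1/t_2)^{m/n}v_m$ turns Eq. (2), with sign $(-1)^k$, into

$$
v_{m+n}=(-1)^{k-1}\big[v_m+(a_{m+1}/t)\,v_{m+1}\big].\tag{S1}
$$

Let $\Lambda_k$ be the sum of the $k$ largest LEs of (S1) per step, and put $\mathcal G_k=L\Lambda_k+ks$. Then

$$
\gamma_1+\dots+\gamma_k=\mathcal G_k-k\ln t_2.\tag{S2}
$$

We follow $k$ solutions at once, so that $v_m\in\mathbb R^k$. The state is the $k\times n$ matrix $v=(v_1,\dots,v_n)$ modulo changes of basis. Its ordered $k\times k$ minors are denoted by $\Delta_I$. The positive Grassmannian $\mathrm{Gr}_+$ consists of the states with all $\Delta_I>0$.

Within a given state, extend the labels by $v_{i+n}=(-1)^{k-1}v_i$, and set

$$
p_i=\det(v_{i-k+1},\dots,v_i),\qquad
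W_j=\frac{\det(v_{j-1},v_{j+1},\dots,v_{j+k-1})}{\det(v_j,v_{j+1},\dots,v_{j+k-1})},\qquad W=\sum_{j=1}^nW_j .
$$

The $p_i$ and $W_j$ are positive and $n$-periodic. The measure $d^{kn}v/\prod_{i=1}^np_i$ is invariant under changes of basis and induces a measure $\omega$ on $\mathrm{Gr}_+$. Both $W$ and $\omega$ are invariant under cyclic relabeling.

We use the following known description of $\mathrm{Gr}_+$ [16]. The logarithms of the "rectangle" minors, with one $p_i$ normalized to 1, are global coordinates $\phi\in\mathbb R^{k(n-k)}$. In these coordinates:

- $\omega$ is Lebesgue measure.
- Each $\Delta_I$ is a positive sum of exponentials of linear forms in $\phi$.
- $W$ is a sum of at most $2k(n-k)$ such exponentials with unit coefficients. The convex hull of its linear forms contains the origin in its interior.

Hence $W$ is strictly convex, and $e^{-tW}$ decays doubly exponentially. All integrals below converge, and integrations by parts produce no boundary terms. Define

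$$
\tau_k(\theta,z)=t^{k\theta}\int_{\mathrm{Gr}_+}(p_0/p_1)^\theta e^{-tW}\omega .\tag{S3}
$$

### B. Stationary measure

One step of (S1) is the shear $v_1'=v_1+(a/t)v_2$, followed by a cyclic relabeling. It acts on the vector $(\Delta_I)$ by a nonnegative matrix and preserves $\mathrm{Gr}_+$. We show that it preserves the probability measure proportional to $(p_0/p_1)^\theta e^{-tW}\omega$. The argument is a many-line version of the Burke property [11], and Eq. (S4) is the type of identity found in geometric crystals [17].

The shear changes only minors that contain $v_1$ but not $v_2$. Among the $p_i$, only $p_1$ changes:

$$
p_1'=p_1+(a/t)\tilde p,\qquad \tilde p=\det(v_{2-k},\dots,v_0,v_2).
$$

Among the $W_j$, only $W_2$ and $W_{2-k}$ change, and $W_2'=W_2+a/t$. For $k\ge2$, write $[i,l]=\det(v_i,v_{3-k},\dots,v_0,v_l)$ and $j=2-k$, so that $W_j=[j-1,1]/[j,1]$. The Plücker relation reads

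$$
[j-1,2][j,1]-[j-1,1][j,2]=-[j-1,j][1,2]=-p_0p_2 .
$$

Thus $W_j'-W_j=-(a/t)\,p_0p_2/(p_1p_1')$. For $k=1$ this formula is immediate. With $a'=a\,p_0p_2/(p_1p_1')$, we obtain

$$
tW+a=tW'+a',\qquad a\,\frac{p_0}{p_1}=a'\,\frac{p_1'}{p_2}.\tag{S4}
$$

At fixed $a$, the shear preserves $d^{kn}v$, so $\omega=(p_1'/p_1)\,\omega'$. At fixed $v'$, we have $p_1=p_1'-(a/t)\tilde p$. Therefore $a'$ is strictly increasing in $a$, and $da'/a'=(p_1'/p_1)\,da/a$. The map $(v,a)\mapsto(v',a')$ is thus injective, and

$$
\Big(\frac{p_0}{p_1}\Big)^{\theta}e^{-tW}\omega\;a^{\theta}e^{-a}\frac{da}{a}
=\Big(\frac{p'_1}{p'_2}\Big)^{\theta}e^{-tW'}\omega'\;a'^{\theta}e^{-a'}\frac{da'}{a'} .
$$

By cyclic symmetry, the two sides have the same finite total mass on $\mathrm{Gr}_+\times\mathbb R_+$. The map is therefore onto, up to a null set. Integrating over $a'$ and relabeling proves stationarity.

A positive vector acted on by nonnegative matrices grows at the top rate, which here is $\Lambda_k$. Logarithms of ratios of minors are stationary and integrable. We can therefore compute $\Lambda_k$ from the last minor $p_n=p_0$, or from $\prod_ip_i$:

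$$
\Lambda_k=\langle\ln(p_1'/p_0)\rangle,\qquad n\Lambda_k=\langle\ln(p_1'/p_1)\rangle .
$$

Subtraction gives $L\Lambda_k=\langle\ln(p_0/p_1)\rangle$, that is,

$$
\mathcal G_k=\partial_\theta\ln\tau_k.\tag{S5}
$$

### C. Evaluation of the normalization

We now show that

$$
\tau_k(\theta,z)=C_{k,n}\,\mathcal W_k(\theta,z),\tag{S6}
$$

with $C_{k,n}$ independent of $z$ and of $\theta\ge0$. Identities of this kind are known from mirror symmetry and Whittaker theory [16,18]. We give a direct proof in the form needed here.

*Differential equation.* Put $q=e^z$, $W^q=qW_1+\sum_{j\ge2}W_j$, and

$$
\mu_I(z)=q^\theta\int\frac{\Delta_I}{p_n}\Big(\frac{p_n}{p_1}\Big)^\theta e^{-W^q}\omega .
$$

The rescaling $v_j\to t^jv_j$ ($1\le j\le n$) in (S3) shows that $\tau_k=\mu_{\{n-k+1,\dots,n\}}$.

Fix $I$ and take $\{v_i\}_{i\in I}$ as the basis, so that $\Delta_I=1$. Write $v_l=\sum_{i\in I}C_{il}v_i$ for $l\notin I$. Then $\omega=\prod dC_{il}/\prod p_e$. Consider the vector field

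$$
E=\sum_{i>l}C_{il}\,\partial/\partial C_{il}.
$$

Up to sign, $\Delta_J$ is the minor of $C$ with rows $I\setminus J$ and columns $J\setminus I$. Let $J$ be the cyclic interval ending at $e\in\{1,\dots,n\}$. If $e\ge k$, the entries of degree one under $E$ fill exactly the rows $i>e$. If $e<k$, they fill exactly the columns $l\le e$. In both cases $p_e$ is homogeneous, with

$$
\deg p_e=\#\{i\in I:i>e\}-\max(k-e,0).
$$

These degrees add up to $\sum_{i\in I}(i-1)-k(k-1)/2$, which is the number of entries $C_{il}$ with $i>l$. So $E$ preserves $\omega$. Also, $\deg p_n=0$ and $\deg p_1=1-\mathbb 1_{1\in I}$.

For $j\ge2$, the same description of rows and columns applies to the numerator of $W_j$, with one exception. If $j\in I$ and $j-1\notin I$, the entry $C_{j,j-1}$ carries one extra degree. The part of $W_j$ containing this entry is $C_{j,j-1}=\Delta_{I_j}$, where $I_j$ is $I$ with $j$ replaced by $j-1$ (mod $n$). Therefore $EW_j=\Delta_{I_j}$. Here and below, terms with an impossible replacement are zero.

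For $j=1$, move the label 1 to the end of the ordering and apply the same argument. This adds to $E$ the generator of $v_1\to e^{-\varepsilon}v_1$, under which $W_1$ has degree one. Hence $EW_1=\Delta_{I_1}-W_1$.

The integral of $E$ applied to the integrand of $\mu_I$ vanishes. This gives

$$
-\partial_z\mu_I=q\,\mu_{I_1}+\sum_{j\ge2}\mu_{I_j}-\theta\,\mathbb 1_{1\in I}\,\mu_I.\tag{S7}
$$

Equation (S7) is the $k$th exterior power of the system

$$
-\partial_zm_j=m_{j-1}\quad(2\le j\le n),\qquad -\partial_zm_1=(-1)^{k-1}q\,m_n-\theta m_1 .
$$

By Eq. (5) and the recursion of the Gamma function, this system is solved by $m_j=(-\partial_z)^{n-j}f_\theta(z+i\pi b)$ whenever $b\equiv k-1\pmod 2$. The wedge product of the solutions with $|b|\le k-1$ thus solves (S7). Its $\{n-k+1,\dots,n\}$ component is $\pm\mathcal W_k$.

*Identification of the solution.* For $\tilde\mu_I=t^{\sum_{i\in I}i}\mu_I$, Eq. (S7) becomes

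$$
-\partial_t\tilde\mu=(nS+D/t)\tilde\mu .
$$

Here $D$ is constant and diagonal, and $S$ is nonnegative and irreducible. The eigenvalues of $S$ are the sums of $k$ distinct $n$th roots of $(-1)^{k-1}$. Its Perron root $\lambda=\sum_be^{i\pi b/n}$ is simple, and all other eigenvalues have smaller real part.

For an asymptotically constant linear system, the exponential rates of the solutions are the real parts of the limiting eigenvalues, with multiplicity [19]. The solutions that decay as $e^{-n\lambda t+o(t)}$ therefore span a line. The positive solution $\tilde\mu$ has this decay, as one sees by pairing it with the positive left Perron vector of $S$. So does the wedge product, by the standard asymptotic formula [20]

$$
f_\theta(z)\sim(2\pi)^{L/2}n^{-1/2}\,t^{\theta-L/2}e^{-nt},\qquad \mathrm{Re}\,z\to\infty,\quad|\mathrm{Im}\,z|<n\pi,\tag{S8}
$$

which may be differentiated. The two solutions are proportional.

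Finally, (S8) gives $\mathcal W_k(\theta,z)/\mathcal W_k(0,z)\sim t^{k\theta}$ as $t\to\infty$. The integral (S3) concentrates at the unique minimum of $W$, where $p_0=p_1$ by cyclic symmetry. So also $\tau_k(\theta,z)/\tau_k(0,z)\sim t^{k\theta}$, and the proportionality constant does not depend on $\theta$. Equations (S2), (S5) and (S6) prove Theorem 1. ∎

## II. Thermodynamic limit

### A. Convexity and bounds

Under (S1), the minors are sums over $k$ disjoint paths with positive weights. A path jumps by $n$ with weight 1, or by $L$ with weight $a/t$. In $N$ steps it makes at most $N/L+1$ jumps. This has four consequences.

1. $\mathcal G_k$ is convex in $s$, with slope in $[0,k]$.
2. $\mathcal G_k$ is concave in $k$. For a fixed sign in (S1), partial sums of ordered LEs are concave. The sign used for $k\pm1$ can only lower the $k$th sum, since it attaches signs to the same path weights.
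3. $k\max\{s,\psi(\theta)\}\le\mathcal G_k\le k\ln(e^s+\theta)$. The lower bounds keep only one type of jump. The upper bound follows from Jensen's inequality, on dropping disjointness after averaging.
4. $0\le\mathcal G_k(\theta')-\mathcal G_k(\theta)\le L[\psi(\theta')-\psi(\theta)]$ for $\theta'>\theta$. To see this, add to each $a$ an independent Gamma variable of shape $\theta'-\theta$.

By the Arzelà–Ascoli theorem, along a subsequence,

$$
n^{-1}\mathcal G_{\lfloor\rho n\rfloor}(\theta,ns)\to G_\theta(\rho,s)
$$

locally uniformly for $\theta>0$, $0<\rho<1$ and $s\in\mathbb R$. The limit is convex in $s$, concave in $\rho$, and satisfies

$$
\rho\max\{s,\psi(\theta)\}\le G_\theta\le\rho\ln(e^s+\theta).\tag{S9}
$$

We will determine it uniquely, which proves convergence of the full sequence.

Put $K_\theta=\int_0^\theta G_{\theta'}\,d\theta'$. Call $(\rho,s)$ *regular* if $K_M$ is differentiable there for every positive integer $M$. Almost every point is regular. At a regular point every $K_\theta$ has both partial derivatives, because $K_\theta$ and $K_M-K_\theta$ have the same convexity properties for $M>\theta$.

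Derivatives of convergent convex functions converge wherever the limit is differentiable. Let $(\rho,s)$ be regular, $k=\lfloor\rho n\rfloor$ and $j\in\{k-1,k\}$. By (S5), locally uniformly in real $w$,

$$
\partial_w\ln\frac{\tau_j(\theta,ns+w)}{\tau_j(0,ns+w)}\to\partial_sK_\theta,\qquad
\ln\frac{\tau_k(\theta,ns)\,\tau_{k-1}(0,ns)}{\tau_k(0,ns)\,\tau_{k-1}(\theta,ns)}\to\partial_\rho K_\theta.\tag{S10}
$$

### B. Limit of the Jacobi identity

For a list $A$ of functions, Wronskians satisfy

$$
\mathrm{Wr}\big[\mathrm{Wr}(A,f),\mathrm{Wr}(A,g)\big]=\mathrm{Wr}(A)\,\mathrm{Wr}(A,f,g).
$$

Take $A=\{f_\theta(z+i\pi b)\}_{b=3-k,\dots,k-1}$, let $f$ be the function with $b=1-k$, and let $g=e^{\theta z}$. We have $\mathrm{Wr}(A,e^{\theta z})=e^{\theta z}\,\mathrm{Wr}((\theta-\partial_z)A)$ and $(\theta-\partial_z)f_\theta=f_{\theta+1}$. With $P_k(z)=\tau_k(\theta+1,z)/\tau_k(\theta,z)$, Eq. (S6) yields

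$$
\frac{P_k(z)}{P_{k-1}(z+i\pi)}=\theta+\partial_z\ln\tau_{k-1}(\theta+1,z+i\pi)-\partial_z\ln\tau_k(\theta,z).\tag{S11}
$$

To take the limit, we need control at complex $z$. Let $\beta_j=\partial_z\ln\tau_j(0,ns)$, and define the entire functions

$$
T_j^\theta(w)=e^{-\beta_jw}\,\frac{\tau_j(\theta,ns+w)}{\tau_j(\theta,ns)} .
$$

We show that they are bounded on compact sets, uniformly in $n$.

*Real direction.* The function $e^{z/n}W(\phi)$ is jointly convex in $(z,\phi)$. Marginals of log-concave functions are log-concave (Prékopa's theorem), so $\ln\tau_j(0,z)$ is concave. Together with property 1, this gives $T_j^\theta(w)\le e^{\theta|w|}$ for real $w$.

*Imaginary direction.* For a density proportional to $e^{-U}$ on $\mathbb R^{d}$ with $U$ convex, integration by parts gives $\langle U\rangle\le U(0)+\langle\phi\cdot\nabla U\rangle=U(0)+d$. At $\theta=0$ we thus have $\langle tW\rangle\le(2t+1)j(n-j)$. Hence $\partial_z\ln\tau_j=O(n)$ for bounded $s$. By property 1, this holds for every fixed $\theta$. Taking absolute values in (S3), for real $z$ and bounded real $\alpha$,

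$$
|\tau_j(\theta,z+i\alpha)|\le[\cos(\alpha/n)]^{-j\theta}\,\tau_j\big(\theta,z+n\ln\cos(\alpha/n)\big)\le e^{C\alpha^2}\tau_j(\theta,z).
$$

The last step uses $n\ln\cos(\alpha/n)=O(\alpha^2/n)$.

By Montel's theorem, along a further subsequence $T_j^0\to T_j$, where $T_j$ is entire and $T_j(0)=1$. By (S10) and Vitali's theorem,

$$
T_j^\theta(w)\to T_j(w)\,e^{w\,\partial_sK_\theta}
$$

locally uniformly in $\mathbb C$, for every $\theta\ge0$. Define

$$
\hat r_\theta=\partial_s(K_{\theta+1}-K_\theta)\in[0,\rho],\qquad \hat\eta_\theta=\partial_\rho(K_{\theta+1}-K_\theta).
$$

Evaluate (S11) at $z=ns+w$, with $w$ chosen so that $T_k(w)\,T_{k-1}(w+i\pi)\ne0$. The left side tends to $e^{\hat\eta_\theta-i\pi\hat r_\theta}$. The right side equals

$$
\theta+\hat r_\theta+\Big[\beta_{k-1}-\beta_k+\frac{T_{k-1}'}{T_{k-1}}(w+i\pi)-\frac{T_k'}{T_k}(w)\Big]+o(1).
$$

The bracket must therefore converge, and it does not depend on $\theta$. Call its limit $u-i\pi V$, with $u$ and $V$ real. At every regular point,

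$$
e^{\hat\eta_\theta-i\pi\hat r_\theta}=\theta+\hat r_\theta+u-i\pi V\qquad\text{for all }\theta\ge0.\tag{S12}
$$

By (S9), $K_\varepsilon/\varepsilon\to\rho s$ locally uniformly as $\varepsilon\to0$. Its partial derivatives converge as well, by convexity and concavity. Hence, for small $\varepsilon$,

$$
\varepsilon\rho/2\le\partial_sK_\varepsilon\le\hat r_0\le\rho<1,
$$

uniformly on compact sets of $(\rho,s)$. Also, $\hat\eta_0$ is locally bounded. Equation (S12) at $\theta=0$ now shows that $V>0$. It also shows that $(u,V)$ stays in a compact subset of the half-plane $V>0$ when $(\rho,s)$ stays in a compact set.

The real and imaginary parts of (S12) give

$$
\hat r_\theta=r(u+\theta,V),\qquad \hat\eta_\theta=\eta(u+\theta,V),\qquad \eta\equiv\ln\frac{\pi V}{\sin\pi r},\tag{S13}
$$

where $r$ is the root of Eq. (7).

### C. The functions $R$ and $X$

Put $\kappa=\pi^2+1/V$, and let subscripts $w,V$ denote partial derivatives. Differentiation of Eq. (7) gives

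$$
-r_w=\frac{\sin^2\pi r}{\pi^2V+\sin^2\pi r},\qquad
\eta_w=r_V=\frac{\pi\sin\pi r\cos\pi r}{\pi^2V+\sin^2\pi r},\qquad
\eta_V=-\kappa\,r_w .
$$

The summands in Eq. (8) are thus $-r_w$ and $\eta_w$. For $w>0$, Eq. (7) can be written as $(w+r)\tan\pi r=\pi V$, and $\eta=\ln[(w+r)/\cos\pi r]$. These relations are analytic across $V=0$. At large $w$ they give $r=V/w+O(w^{-3})$ and $\eta=\ln w+O(w^{-2})$, uniformly for bounded complex $V$. So $R$ and $X$ are analytic, and

$$
X_w=R_V,\qquad X_V=-\kappa R_w.\tag{S14}
$$

For $w>0$ they extend analytically across $V=0$, with

$$
R=V\psi'(w)+O(V^2),\qquad X=\psi(w)-V\psi''(w)+O(V^2).\tag{S15}
$$

*Symmetry.* Equation (7) gives $r(-1-w)=1-r(w)$. Therefore $R(w)+R(-w)=-\sum_{m\in\mathbb Z}r_w(w+m)$. With $c=\cot\pi r$, the $j$th Fourier coefficient of this periodic function is

$$
\int_0^1e^{2\pi ij(\pi V\cot\pi r-r)}\,dr=\int_{\mathbb R}e^{2\pi^2ijVc}\Big(\frac{c-i}{c+i}\Big)^j\frac{dc}{\pi(1+c^2)} .
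$$

It equals 1 for $j=0$. It vanishes for $j\ge1$, by closing the contour in the upper half-plane, and for $j\le-1$ by conjugation. Together with (S14), this gives

$$
R(-w,V)=1-R(w,V),\qquad X(-w,V)=X(w,V).\tag{S16}
$$

*Injectivity.* For $w\ge0$ we have $r<1/2$, so each summand of $R$ has a negative $w$-derivative. By (S16), $R_w<0$ everywhere, and $R$ decreases from 1 to 0. Each level set of $R$ is therefore a graph over $V>0$. Along it,

$$
\frac{dX}{dV}=-\frac{\kappa R_w^2+R_V^2}{R_w}>0 .
$$

The map $(w,V)\mapsto(R,X)$ is thus injective, with nonzero Jacobian.

### D. Equation of state

For $\theta>0$ and an integer $M$, Eq. (S13) telescopes to

$$
\partial_sK_\theta=\partial_s(K_{\theta+M}-K_M)-\sum_{m=0}^{M-1}\big[r(u+\theta+m,V)-r(u+m,V)\big].
$$

The same formula holds with $\partial_\rho$ and $\eta$ in place of $\partial_s$ and $r$. By (S9), $K_{\theta+M}-K_M-\theta\rho\ln M\to0$ locally uniformly as $M\to\infty$. Its partial derivatives also tend to zero, by convexity and concavity. Hence

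$$
\partial_sK_\theta=\int_0^\theta R(u+\theta',V)\,d\theta',\qquad
\partial_\rho K_\theta=\int_0^\theta X(u+\theta',V)\,d\theta'.\tag{S17}
$$

Dividing by $\theta$ and letting $\theta\to0$, we obtain

$$
\rho=R(u,V),\qquad s=X(u,V).\tag{S18}
$$

The image of $(R,X)$ thus contains all regular points. By the compactness noted after (S12), it is all of $(0,1)\times\mathbb R$. So (S18) defines $(u,V)$ as an analytic function of $(\rho,s)$.

The function $K_\theta$ is locally Lipschitz, and its gradient agrees almost everywhere with an analytic expression. Therefore (S17) holds everywhere. Differentiating in $\theta$,

$$
\partial_sG_\theta=R(u+\theta,V),\qquad \partial_\rho G_\theta=X(u+\theta,V).\tag{S19}
$$

Since $G_\theta\to0$ as $\rho\to0$, these equations determine $G_\theta$ uniquely.

## III. Phase diagram and conductivity

### A. Strict convexity

Write $G=G_\theta$, and let a tilde denote evaluation at $(u+\theta,V)$. By (S18) and (S19),

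$$
G_{ss}=\frac{\tilde R_wR_V-\tilde R_VR_w}{X_wR_V-X_VR_w},\qquad
G_{\rho\rho}=-\frac{\tilde X_wX_V-\tilde X_VX_w}{X_wR_V-X_VR_w}.
$$

By (S14), the second numerator is $\kappa$ times the first. Thus

$$
G_{\rho\rho}+\kappa\,G_{ss}=0.\tag{S20}
$$

The function $U=\kappa G_{ss}$ is nonnegative by convexity. It solves the linear elliptic equation $\partial_\rho^2(U/\kappa)+\partial_s^2U=0$, whose coefficients are smooth. By the strong maximum principle, a nonnegative solution that vanishes at one point vanishes identically. In that case $G$ would be affine in $s$, contrary to (S9). Hence $G_{ss}>0$ and $G_{\rho\rho}<0$ everywhere.

### B. Band edges

Fix $s=\psi(\ell)$ and let $\rho\to0$. We have $\hat r_0\le\rho$. Concavity and (S9) give $\hat\eta_0\le\ln(e^s+1)$. By (S12), $V\to0$ and $u$ is bounded above. Also, $u>0$ for $\rho<1/2$, because $R(0,V)=1/2$.

The value $u=0$ cannot be a limit point. Indeed, $X(w,V)=X(w+1,V)-\eta_w(w,V)$, and

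$$
\eta_w=\frac{\cos^2\pi r}{w+r+\sin(2\pi r)/2\pi}\to\infty\qquad\text{as }w,V\to0^+,
$$

so $X\to-\infty$ there. By (S15) and (S18), $u\to\ell$. By (S16), $(u,V)\to(-\ell,0)$ as $\rho\to1$. Therefore

$$
G_\rho(0^+,s)=\psi(\theta+\ell),\qquad G_\rho(1^-,s)=\psi(|\theta-\ell|).\tag{S21}
$$

As $\rho\to1$, $G_s$ tends to 1 for $\ell>\theta$ and to 0 for $\ell<\theta$. Fixing the integration constant by (S9) at large $s$, we find $G(1^-,s)=\max\{s,\psi(\theta)\}$.

### C. Proof of Theorem 2

Take the upper sign in Eq. (2), and note that $z/n\to s_1$. The partial sums of the LEs are concave in $k$, and they are given by (S2) for even $k$. After division by $L$, they therefore converge to $G(\rho,s_1)-\rho s_2$. The LE of rank $\rho L$ tends to $G_\rho(\rho,s_1)-s_2$. With $G_{\rho\rho}<0$ and (S21), this proves (c).

The sum in Eq. (3) is the largest partial sum. By concavity,

$$
\Phi=\sup_{0<\rho<1}\big[G(\rho,s_1)+(1-\rho)s_2\big].
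$$

By (S21), the supremum is attained in the interior exactly when $|\theta-\ell_1|<\ell_2<\theta+\ell_1$. Otherwise it is the larger endpoint value, which proves (a).

In the interior case the maximizer is unique and analytic, and it satisfies $G_\rho=s_2$. Then $\nu_1=G_s$ and $\nu_2=1-\rho$. Setting $u_1=u+\theta$ and $u_2=-u$, Eqs. (S16), (S18) and (S19) give Eq. (9) and $\nu_i=R(u_i,V)$. Differentiating once more and using (S20),

$$
\sigma_{22}=-\frac1{G_{\rho\rho}}>0,\qquad \det\sigma=-\frac{G_{ss}}{G_{\rho\rho}}=\frac1\kappa>0 .
$$

This proves (b). ∎

### D. The mirror-symmetric line

For $t_1=t_2$, uniqueness gives $u_1=u_2=\theta/2$. In the variables $(g_x,g_y)$ the conductivity tensor is diagonal, with determinant $4/\kappa$. Evaluating all functions at $(\theta/2,V)$,

$$
\ln t_1=X,\qquad \nu_y=2R,\qquad \sigma_y=\frac{2R_V}{X_V},\qquad \sigma_x=\frac{4}{\kappa\sigma_y}=\frac{2|R_w|}{R_V}.
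$$

Equation (S15) gives $\delta\simeq|\psi''|V$, and Eq. (11) follows.

For $\delta<0$, the plateau of $\Phi$ ends where $\ell_1+\ell_2=\theta$. Along $g_y$ this occurs at $g_y=|\delta|$. Along $g_x$ it occurs when $\ln t_1\pm g_x=\psi(\theta/2\pm\varepsilon)$ for some $\varepsilon$. Then $\delta\simeq\psi''\varepsilon^2/2$ and $g_x\simeq\psi'\varepsilon$, which gives Eq. (12).

## IV. Strips in general chiral classes

By the Thouless formula, $F_M$ is convex and piecewise linear in $g_y$. Its slopes are winding numbers and hence integers. It has at most $dM$ corners, located where an LE crosses zero.

The increments $D_M=F_{M+1}-F_M$ therefore have integer slopes and at most $d(2M+1)$ corners. Under the hypothesis of Theorem 3, they converge uniformly on $J$ with error $o(1/M)$. Their limit is the convex function $F=\lim_M F_M/M$.

Suppose that $F'$ is not an integer on a set of positive measure. Then it takes values between the same two consecutive integers at two distinct points. By monotonicity, it stays at a distance at least $\varepsilon>0$ from $\mathbb Z$ on the interval $J'$ between these points.

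Now $D_M$ is linear on a subinterval of $J'$ of length at least $|J'|/[d(2M+1)+1]$. Across this subinterval, $F-D_M$ changes by at least $\varepsilon$ times its length, which is of order $1/M$. This contradicts the error $o(1/M)$ and proves Theorem 3. ∎
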